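\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[arrow,matrix,curve]{xy}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\DeclareMathOperator{\ord}{ord}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{The beta family at odd primes and highly connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an odd prime $p$ and $n=(2p-2)p^b$, we show that $\alpha_1\beta_{p^b}$ represents a class in the stem $(p+1)n-3$ which dies in the bordism of $(n-1)$--connected manifolds. This proves the conjecture of Burklund, Hahn, and Senger on the first $p$--primary class outside the image of $J$ to do so. It also gives the exact connectivity threshold for $p$--primary exotic spheres in inertia groups.
\end{abstract}

\section{Introduction and statement of the results}

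A basic question in differential topology asks which homotopy spheres bound highly connected manifolds. It governs the inertia group $I(M)$ of such a manifold, i.e.\ the group of homotopy spheres $\Sigma$ for which $M\#\Sigma$ is oriented diffeomorphic to $M$. A homotopy sphere has a class in the cokernel of $J$, which vanishes precisely if the sphere bounds a parallelizable manifold \cite{KM}. Following Stolz \cite{Stolz}, one is thus led to the unit map
\begin{equation}\label{unit}
\pi_dS\longrightarrow\pi_dMO\langle n\rangle,
\end{equation}
where $S$ is the sphere spectrum and $MO\langle n\rangle$ is the Thom spectrum over the $(n-1)$--connected cover $BO\langle n\rangle$ of $BO$. For $d\geq n-1$, the kernel contains the image of $J$. Fix an odd prime $p$, put $q=2p-2$, and let $\kappa_p(n)$ be the least $d$ for which the $p$--primary part of the kernel contains an element outside the image of $J$.

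Earlier work has bounded $\kappa_p(n)$ from below. Stolz observed that the elements of the kernel have large Adams filtration. Burklund, Hahn, and Senger refined this method \cite{BHS1}, and proved $\kappa_p(n)>3n-4$ for large $n$ \cite{BHS2}. In \cite[section 2]{BHS2}, where the function is called $\alpha_p(n)$, they ask for its asymptotic behaviour and conjecture that
\begin{equation}\label{conj}
\liminf_{n\to\infty}\frac{\kappa_p(n)}{n}=\frac{|v_2|}{|v_1|}=p+1.
\end{equation}
The inequality `$\geq$' follows from Stolz's method and a vanishing line of Burklund \cite{Bur}. The opposite inequality requires elements of the kernel, and we are not aware of any earlier upper bound for $\kappa_p(n)$ that is linear in $n$.

We find these elements with the help of the beta family \cite{MRW}. Von Bodecker \cite{vB} computed its $f$--invariants \cite{Laures} at the prime two by carrying out the greek letter construction in the ring of divided congruences. His formulas have two notable features: They involve only powers of a single divided congruence, and the expression for $\beta_{k/j}$ does not depend on $j$, because $v_1$ has become $1$. Our formulas at odd primes have similar features. Adjoining just one variable $t$ gives a ring $D=BP_*[t]$ which is the homology of a Thom spectrum, and $\beta_{p^b/j}$ arises from $v_1^{p^b-j}\theta_b$, where $\theta_b=t^{p^{b+1}}/p$. Moving the power of $v_1$ to the other factor then makes $\alpha_1\beta_{p^b/j}$ a multiple of a generator of the image of $J$ in a high stem, and such a generator dies under \eqref{unit}.

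So far, this is only an identity in the $E_2$--term: The other factor is the odd primary Kervaire class, which does not survive for $p\geq5$ \cite{Rav78}. However, $\theta_b$ is realized by a map $f\colon B\to S$ of the kind used by Mahowald \cite{Mah} and R.~Cohen \cite{Cohen}. The complex $B$ is short enough for us to form the $J$--homomorphism with coefficients in $B$. Writing $H^s$ for $\mathrm{Ext}^{s,*}_{BP_*BP}(BP_*,-)$ and $\overline D=D/BP_*$, we obtain the diagram
\begin{equation}\label{diagram}
\xymatrix{
\pi_*\left(\Sigma^{\infty}\Omega BO\langle n\rangle\wedge B\right)\ar[r]^-{J\wedge1}\ar[d]&\pi_*B\ar[r]^-{f}&\pi_*S\ar@{.>}[d]\\
H^1\left(BP_*/p\right)\ar[r]^-{\theta_b}&H^1\left(\overline D/p^{\infty}\right)\ar[r]^-{\Delta}&H^3\left(BP_*\right)}
\end{equation}
The upper row lands in the kernel of \eqref{unit}, and the lower row computes a representative in the Adams--Novikov spectral sequence (ANSS). Our results are the following:

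\begin{thm}\label{elements}
Let $b\geq2$, let $r$ be an integer with $p^b/(p-1)\leq r\leq p^b$, and put $n=rq$, $j=p^b-r+1$. There is a $p$--primary element $x\in\pi_{n+qp^{b+1}-3}S$ such that
\begin{itemize}
\item[\textup{(i)}] $x$ maps to zero in $\pi_*MO\langle n\rangle$,
\item[\textup{(ii)}] $x$ is represented in the ANSS by a unit multiple of $\alpha_1\beta_{p^b/j}$,
\item[\textup{(iii)}] $x$ is not in the image of $J$ if $p^{\lceil b/2\rceil}$ divides $r$.
\end{itemize}
In particular, $\kappa_p(n)\leq(p+1)n-3$ for $n=qp^b$.
\end{thm}

\begin{thm}\label{asymptotics}
Let $p$ be an odd prime.
\begin{itemize}
\item[\textup{(i)}] The conjecture \eqref{conj} holds.
\item[\textup{(ii)}] For $b\geq2$ and $qp^{b-1}<n\leq qp^b$, we have
$$\kappa_p(n)\leq qp^{b+1}+\max\left(n,2p^b\right)+qp^{\lceil b/2\rceil};$$
hence $\limsup_{n\to\infty}\kappa_p(n)/n\leq p^2+p/(p-1)$.
\item[\textup{(iii)}] For $c>0$, the following statement is true if and only if $c>1/(p+1)$: For all large $d$, every homotopy sphere in the inertia group of a closed $\lfloor cd\rfloor$--connected $d$--manifold has trivial $p$--primary component in the cokernel of $J$. The same holds for the homotopy $d$--spheres that bound compact $\lfloor cd\rfloor$--connected manifolds.
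\end{itemize}
\end{thm}

We do not determine the exact value of the upper limit, and we do not treat the prime two. In the next section, we first recall what is needed about the ANSS and carry out the greek letter construction in $D$. Then we realize $\theta_b$ by a map and construct $x$. The last subsection contains the lower bound and the geometric consequences.

\section{Proof of the Theorems}

\subsection{Preliminaries}

Spectra are localized at $p$. We write $\ord$ for the $p$--adic valuation and $\doteq$ for equality up to a unit. A homotopy class is \emph{represented} by $\zeta\in H^s$ if it has Adams--Novikov filtration at least $s$ and $\zeta$ is a permanent cycle with the same, possibly zero, image in $E_{\infty}^s$. A class $g\in\pi_*X$ with trivial $BP$--Hurewicz image has a unique representative $[g]\in H^1(BP_*X)$, which is natural in $X$.

We shall use the geometric boundary theorem \cite[2.3.4]{Green}: If the boundary map $\partial$ of a cofibre sequence is zero in $BP$--homology and $g$ is represented by $\zeta$, then $\partial g$ is represented by the image of $\zeta$ under the connecting homomorphism.

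Put $h_e=[t_1^{p^e}]\in H^1(BP_*/p)$. The image of $J$ in the stem $rq-1$ maps isomorphically onto the corresponding part of $H^1(BP_*)$ \cite[chapter 5]{Green}, which is generated by
$$\overline\alpha_r=p^{-\ord(r)-1}\left[(v_1+pt_1)^r-v_1^r\right].$$
We have $\overline\alpha_1=\alpha_1$, and the binomial theorem shows
\begin{equation}\label{alpha}
\overline\alpha_r\doteq v_1^{r-1}h_0\quad\text{in }H^1(BP_*/p).
\end{equation}
Let $a_0=1$ and $a_m=p^m+p^{m-1}-1$ for $m\geq1$, and let $x_m\in v_2^{-1}BP_*$ be the elements of \cite{MRW}. For $b\geq2$ we have $x_b\equiv v_2^{p^b}$ modulo $(p,v_1^{p^b-p^{b-2}})$. Hence, for $1\leq j\leq p^b-p^{b-2}$,
$$\beta_{p^b/j}=\delta_p\,\delta_{v_1}\left(v_2^{p^b}/v_1^j\right),$$
where $\delta_{v_1}\colon H^0(BP_*/(p,v_1^{\infty}))\to H^1(BP_*/p)$ and $\delta_p\colon H^1(BP_*/p)\to H^2(BP_*)$ are the connecting homomorphisms. As usual, $\beta_{p^b}=\beta_{p^b/1}$. The $j$ of Theorem \ref{elements} lies in this range, since $r>p^{b-1}$.

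\begin{lem}[Miller--Ravenel--Wilson]\label{nonzero}
If $j$ is in this range and $p^{\lceil b/2\rceil}$ divides $j-1$, then $\alpha_1\beta_{p^b/j}\neq0$ in $H^3(BP_*)$.
\end{lem}

\begin{proof}
By \cite[section 2]{MRW}, the product is nonzero if $j=1$, and also if $j-1>a_{b-1-e}$, where $e=\ord(j-1)$. For $j>1$ we have $b/2\leq e<b$, so that $a_{b-1-e}<p^{b-e}\leq p^e\leq j-1$.

Since \eqref{conj} rests on the case $j=1$, we recall the argument for it. Put
\begin{gather*}
M_2^0=v_2^{-1}BP_*/(p,v_1),\qquad M_1^1=v_2^{-1}BP_*/(p,v_1^{\infty}),\\
M_0^2=v_2^{-1}BP_*/(p^{\infty},v_1^{\infty}).
\end{gather*}
We use three facts from \cite{MRW}. First, $H^1(v_1^{-1}BP_*/p^{\infty})$ vanishes in nonzero degrees. Second, $v_2^{p^b}h_0\neq0$ in $H^1(M_2^0)$. Third, in positive degrees $H^0(M_1^1)$ is spanned by the $x_m^s/v_1^l$ with $p\nmid s$ and $1\leq l\leq a_m$.

By the first fact, the greek letter map $H^1(BP_*/(p^{\infty},v_1^{\infty}))\to H^3(BP_*)$ is injective in positive degrees. So it suffices to show $v_2^{p^b}h_0/pv_1\neq0$ in $H^1(M_0^2)$. By the second fact and the Bockstein sequences for $v_1$ and $p$, this follows if $H^0(M_1^1)$ vanishes in the degrees $q((p+1)p^b+\epsilon)$ for $\epsilon=0,1$.

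A generator in such a degree has $l+\epsilon=(p+1)u$ with $u=sp^m-p^b>0$. Now $l\leq a_m$ forces $m\geq1$ and $u\leq p^{m-1}$. But $u\geq p^m$ if $m\leq b$, and $u\geq p^m-p^{m-1}>p^{m-1}$ if $m>b$.
\end{proof}

\subsection{The greek letter construction in a Thom spectrum}

Let $Y=\Omega S^{q+1}$. Extend a generator of $\pi_qBU$ to a loop map $Y\to BU$, and let $T$ be its Thom spectrum; this is the spectrum $T(1)$ of \cite{Green}. The orientation $T\to MU\to BP$ is multiplicative, so the Thom isomorphism
$$D:=BP_*T\cong BP_*Y=BP_*[u],\qquad|u|=q,$$
is one of rings, where $u$ is the class of $S^q\subset Y$. The $q$--cell of $T$ is attached by $\alpha_1$. Thus a unit multiple $t$ of $u$ has the coaction $t\mapsto1\otimes t+t_1\otimes1$, and $D=BP_*[t]$.

Put $\overline T=T/S$ and $\overline D=BP_*\overline T=D/BP_*$. The boundary maps
$$\overline T/p^{\infty}\xrightarrow{\ \partial_1\ }\Sigma\overline T,\qquad\overline T\xrightarrow{\ \partial_2\ }\Sigma S$$
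are zero in $BP$--homology. The two connecting homomorphisms compose to a map
$$\Delta\colon H^s\left(\overline D/p^{\infty}\right)\longrightarrow H^{s+2}\left(BP_*\right),$$
which is $H^*(BP_*)$--linear up to sign. Each $t^{p^e}$ is primitive in $\overline D/p$. In particular, $\theta_b=t^{p^{b+1}}/p$ lies in $H^0(\overline D/p^{\infty})$ and can be multiplied by elements of $H^*(BP_*/p)$.

\begin{lem}\label{greek}
For $r$ and $j$ as in Theorem \ref{elements}, we have
$$\Delta\left(v_1^{p^b-j}\theta_b\right)\doteq\beta_{p^b/j},\qquad\Delta\left(\overline\alpha_r\theta_b\right)\doteq\alpha_1\beta_{p^b/j}.$$
\end{lem}

\begin{proof}
The connecting homomorphism $H^0(\overline D/p)\to H^1(BP_*/p)$ sends $t^{p^e}$ to $\pm h_e$. As connecting homomorphisms commute up to sign, it follows that
$$\Delta\left(v_1^{p^b-j}\theta_b\right)=\pm\delta_p\left(v_1^{p^b-j}h_{b+1}\right).$$
Next, take $p^e$--th powers in the congruence
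$$\eta_R(v_2)\equiv v_2+v_1t_1^p-v_1^pt_1\mod p.$$
In $H^1(BP_*/p)$, this gives
\begin{gather}
v_1^{p^e}h_{e+1}=v_1^{p^{e+1}}h_e\qquad(e\geq0),\label{relation}\\
\delta_{v_1}\left(v_2^{p^b}/v_1^j\right)=v_1^{p^b-j}h_{b+1}-v_1^{p^{b+1}-j}h_b.\label{bockstein}
\end{gather}
Since $p^{b+1}-j\geq p^{b-1}$, repeated use of \eqref{relation} turns the last term of \eqref{bockstein} into a power of $v_1$ times $h_0$. By \eqref{alpha}, this term is the reduction of an integral class, so $\delta_p$ kills it. This proves the first formula.

The second one follows, because \eqref{alpha} gives $\overline\alpha_r\theta_b\doteq\alpha_1\cdot v_1^{r-1}\theta_b$, and $r-1=p^b-j$.
\end{proof}

\begin{rmk}
Suppose that an elliptic orientation sends $v_1$ to the modular form $\mu$, with constant term $\mu_0$. Under the map from cooperations to divided congruences of \cite{Laures}, $t_1$ goes to $\pm(\mu-\mu_0)/p$. Thus $t$ plays the part that $(E_1^2-1)/4$ plays in \cite{vB}, and the first formula of Lemma \ref{greek} is the counterpart of the formulas obtained there. For the $f$--invariant of the Kervaire classes, see also \cite{HN}.
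\end{rmk}

\subsection{Realizing the construction by a map}

Let $W=\Omega Y$, and let $\varepsilon\colon\Sigma W\to Y$ be the evaluation map. We use the splittings of Snaith \cite{Snaith} and James,
$$\Sigma^{\infty}W\simeq\bigvee_{m\geq1}B_m,\qquad\Sigma^{\infty}Y\simeq\bigvee_{m\geq1}S^{qm}.$$
They are the weight decompositions of the free $E_2$--algebra on $S^{q-1}$ and of its bar construction, the free $E_1$--algebra on $S^q$. Therefore $\varepsilon$ maps $\Sigma B_m$ into $S^{qm}$, and this summand carries $u^m$. By F.~Cohen's computations \cite{CLM},
$$H_*(W;\F_p)=\Lambda[\xi_0,\xi_1,\ldots]\otimes\F_p[\omega_1,\omega_2,\ldots].$$
Here $\xi_i$ and $\omega_i$ have weight $p^i$ and degrees $qp^i-1$ and $qp^i-2$, and $\xi_i$ suspends to a unit multiple of $u^{p^i}$. The Milnor derivations $Q_0$ and $Q_1$ act by
$$Q_0\xi_i\doteq\omega_i,\qquad Q_1\xi_{i+1}\doteq\omega_i^p\qquad(i\geq1),$$
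and vanish on the remaining generators (cf.\ \cite{Rav93}). We put
$$B=B_{p^{b+1}},\qquad N=qp^{b+1},$$
and write $\ell$ for the connective Adams summand of $K$--theory.

\begin{lem}\label{cells}
The spectrum $B$ is finite and rationally trivial, with cells in the dimensions from $N-2p^b$ to $N-1$. Collapsing the $(N-3)$--skeleton gives a map $\pr\colon B\to\Sigma^{N-2}S/p$, which is onto in $\ell_{N-2}$.
\end{lem}

\begin{proof}
A monomial of weight $p^{b+1}$ cannot contain $\xi_0$. So it has at most $p^b$ factors, and its degree is at least $N-2p^b$. If it is decomposable, then the number of its factors of least weight is a multiple of $p$, and at most one of these is a $\xi$. Its degree is then at most $N-(2p-1)\leq N-5$. Thus the two top cells are given by $\xi_{b+1}$ and $\omega_{b+1}$, and they form a Moore spectrum. The $Q_0$--homology of $H_*B$ vanishes, so $B$ is rationally trivial.

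It remains to lift $\omega_{b+1}$ to $\ell_*B$. This follows from \cite{Rav93}; here is a direct argument. The $Q_1$--homology of $H_*W$ is
$$\Lambda[\xi_0,\xi_1]\otimes\F_p[\omega_1,\omega_2,\ldots]/(\omega_1^p,\omega_2^p,\ldots).$$
In weight $p^{b+1}$, it has the basis $\omega_{b+1}$, $\xi_1(\omega_1\cdots\omega_b)^{p-1}$. Let $K\subset H_*B$ be the kernel of $Q_0$. The exact sequence
$$0\to K\to H_*B\xrightarrow{\ Q_0\ }K\to0$$
has a connecting map which is an endomorphism of $H(K;Q_1)$ of degree $-q$. This endomorphism is nilpotent, and its kernel and cokernel have total dimension two. Hence $H(K;Q_1)$ is generated under it by one element. Since $\omega_{b+1}$ gives a nonzero class, $H(K;Q_1)$ is concentrated in even degrees.

As $H_*B$ is free over $\Lambda[Q_0]$, the $E_2$--term of the Adams spectral sequence for $\ell_*B$ is $\mathrm{Ext}_{\Lambda[Q_1]}(\F_p,K)$. In filtration $s>0$, this is $v_1^s\cdot H(K;Q_1)$, which lies in even stems. So $\omega_{b+1}$ is a permanent cycle.
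\end{proof}

Now pull the bundle over $Y$ back along $\varepsilon$. The resulting Thom spectrum is the homotopy pushout of two maps $\Sigma^{\infty}_+W\to S$, namely the augmentation and the adjoint of the clutching function. Dividing out the copy of $S$ which receives the latter leaves $\Sigma^{\infty}\Sigma W$. So $\varepsilon$ induces a map
$$\phi\colon\Sigma^{\infty}\Sigma W\longrightarrow\overline T.$$
After smashing with $BP$, the orientation provides a homotopy between the two maps. The Thom isomorphism is the induced equivalence of pushouts, so it is the identity on the quotient. By naturality, $BP\wedge\phi$ corresponds to $BP\wedge\varepsilon$ under the Thom isomorphism $BP\wedge\overline T\simeq BP\wedge\Sigma^{\infty}Y$. We define $f\colon B\to S$ by
$$\Sigma f=\partial_2\circ\phi|_{\Sigma B}.$$
Maps of this kind are the basis of \cite{Mah} and \cite{Cohen}. What we need is their effect in the ANSS:

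\begin{lem}\label{realize}
If $g\in\pi_*B$ has trivial $BP$--Hurewicz image, then $f\circ g$ is represented by a unit multiple of $\Delta\left([\pr\circ g]\cdot\theta_b\right)$.
\end{lem}

\begin{proof}
Since $B$ is rationally trivial, there is a unique map $\tilde\phi\colon\Sigma^2B\to\overline T/p^{\infty}$ with $\partial_1\tilde\phi=\Sigma\phi$. Such lifts are unique for any target in place of $\overline T$, so we may compute $BP_*\tilde\phi$ from $\varepsilon$.

On $\Sigma B$, the map $\varepsilon$ lands in $S^N$. As $\Sigma B$ has dimension $N$, the map factors through the top cell, and its degree there is a unit because $\xi_{b+1}$ suspends nontrivially. Thus, up to a unit, it is $\pr$ followed by the pinch map of the Moore spectrum. The lift of the pinch map is the standard inclusion $S/p\to S/p^{\infty}$. Consequently
$$BP_*\tilde\phi\doteq\iota\circ BP_*\pr,$$
where $\iota\colon BP_*/p\to\overline D/p^{\infty}$ sends $1$ to $\theta_b$. By naturality,
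$$[\tilde\phi\circ g]\doteq\iota_*[\pr\circ g]=[\pr\circ g]\cdot\theta_b.$$
Now apply the geometric boundary theorem to $\partial_1$ and then to $\partial_2$.
\end{proof}

\subsection{Elements of the kernel}

Let $n=rq$, which is divisible by $4$. Put $X=\Sigma^{-1}\tau_{\geq n}ko$, so that $O\langle n-1\rangle:=\Omega BO\langle n\rangle=\Omega^{\infty}X$. The $J$--homomorphism is adjoint to a map
$$J\colon\Sigma^{\infty}O\langle n-1\rangle\longrightarrow S,$$
whose cofibre is the Thom spectrum of $\Sigma O\langle n-1\rangle\to BO\langle n\rangle$. In particular, $J$ becomes null in $MO\langle n\rangle$. Since the unit of $BP$ factors through $MO\langle n\rangle\to MSO$, the map $BP\wedge J$ is null as well.

\begin{proof}[{\bf Proof of Theorem \ref{elements}:}]\ \\
The spectrum $X$ has a summand $\Sigma^{n-1}\ell$ which carries its lowest homotopy group. By Lemma \ref{cells}, there is a class $z_0\in\pi_{n+N-3}(X\wedge B)$ whose image generates
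$$\pi_{n+N-3}\left(X\wedge\Sigma^{N-2}S/p\right)\cong\pi_{n-1}(X)\otimes\mathbb{Z}/p.$$

By the Freudenthal theorem, the fibre of $\Sigma^{\infty}\Omega^{\infty}X\to X$ has no homotopy below degree $2n-2$. So its smash product with $B$ has none below degree $2n-2+N-2p^b$. The obstruction to lifting $z_0$ lies in degree $n+N-4$, and it vanishes because $n=rq\geq2p^b$. Choose a lift
$$z\in\pi_{n+N-3}\left(\Sigma^{\infty}O\langle n-1\rangle\wedge B\right),$$
and put $g=(J\wedge1)z$ and $x=f\circ g$.

We can also write $x=J\circ(1\wedge f)z$, which proves part (i).

For part (ii), note that $g$ has trivial $BP$--Hurewicz image. The class $(1\wedge\pr)z$ generates the lowest homotopy group of its target. So $\pr\circ g$ is a generator of the image of $J$ in the stem $n-1$, placed on the bottom cell of the Moore spectrum. Hence $[\pr\circ g]$ is the reduction of a unit multiple of $\overline\alpha_r$; this map $z\mapsto[\pr\circ g]$ is the left arrow of \eqref{diagram}. By Lemmas \ref{realize} and \ref{greek}, $x$ is represented by a unit multiple of $\alpha_1\beta_{p^b/j}$.

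For part (iii), this product is nonzero by Lemma \ref{nonzero}. No differential hits the 3--line, since the shortest possible one is $d_{2p-1}$. So $x\neq0$. The stem of $x$ is $-3$ modulo $q$, and the image of $J$ vanishes there. The final assertion is the case $r=p^b$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{asymptotics}, part (ii):}]\ \\
Let $r$ be the least multiple of $p^{\lceil b/2\rceil}$ with $rq\geq\max(n,2p^b)$. Then $r\leq p^b$, so Theorem \ref{elements} applies, and its element also dies in $MO\langle n\rangle$. This gives the bound. For the upper limit, divide by $n>qp^{b-1}$.
\end{proof}

\subsection{The lower bound and the geometric consequences}

The two lemmas of this subsection are not new. The first is Stolz's argument \cite{Stolz}; cf.\ \cite[section 10]{BHS1}.

\begin{lem}\label{stolz}
Every element of the kernel of \eqref{unit} has Adams filtration at least $n/q-\log_p(d+n+2)-4$.
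\end{lem}

\begin{proof}
By Singer's computation \cite{Singer}, $H^*(BU\langle eq\rangle;\F_p)$ is generated, as an algebra over the Steenrod algebra, by classes of degree less than $(e+1)q$ and classes of degree at least $p^{e-2}$. So $BU\langle(e+1)q\rangle\to BU\langle eq\rangle$ is zero on reduced homology below degree $p^{e-2}$. The same holds for the covers of $BO$, which are retracts of these. By the Thom isomorphism, it also holds for the maps $R_{e+1}\to R_e$, where $R_e=MO\langle eq\rangle/S$.

Let $e_1=\lfloor n/q\rfloor$, and let $e_0$ be least with $p^{e_0-2}>d+n+2$. We may assume $e_1>e_0$. An element of the kernel factors, after one suspension, as
$$S^{d+1}\to R_{e_1}\to R_{e_1-1}\to\cdots\to R_{e_0}\to\Sigma S.$$
Restrict to skeleta, starting in dimension $d+1$ and raising the dimension by one at each step. The $e_1-e_0$ middle maps then become zero on all of homology.
\end{proof}

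The second is a weak form of Burklund's vanishing line \cite[Proposition 6.3.20]{Bur}, which is quoted in \cite{BHS2}. We include a proof of the form we need.

\begin{lem}\label{line}
There is a function $\gamma(d)=d/|v_2|+o(d)$ with the following property: If $x\in\pi_dS$ has Adams filtration at least $\gamma(d)$ and maps to zero in $\pi_dL_{K(1)}S$, then $x=0$.
\end{lem}

\begin{proof}
We use $\F_p$--synthetic spectra and their dictionary with the Adams spectral sequence \cite[section 9]{BHS1}. We grade by stem and filtration, so that $\tau$ has bidegree $(0,-1)$. The object $C=\nu(S/p)$ is the cofibre of a map $\tilde p$ of bidegree $(0,1)$, and $V=\nu V(1)$ is the cofibre of a map $\tilde v\colon\Sigma^{q,1}C\to C$. Let $C_e$ be the cofibre of $\tilde p^e$. It is an iterated extension of the $\Sigma^{0,i}C$ with $0\leq i<e$.

Let $\Gamma\to\mathrm{id}\to L$ be the localization sequence which kills the bigraded suspensions of $V$. The cohomology of the function spectrum $F(V(1),S/p)$ is free over $\Lambda[Q_0,Q_1]$, so its Adams $E_2$--term has a vanishing line of slope $1/(p^2-p-1)<1/q$. Hence $\tilde v^{-1}C$ is local. It follows that $LC=\tilde v^{-1}C$, and that $\Gamma C$ is a colimit of iterated extensions of the $\Sigma^{-lq-1,1-l}V$ with $l\geq1$.

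By Miller's theorem \cite{Miller}, the localized Adams spectral sequence of $S/p$ has $E_3=E_{\infty}=\F_p[v_1^{\pm1}]\otimes\Lambda[h_0]$, and $\tau^{-1}LC=L_{K(1)}S/p$. So the map $\pi_{d,s}LC\to\pi_d\tau^{-1}LC$ has kernel killed by $\tau$, and it is onto for $s\leq d/q$. By induction on $e$, the spectrum $\tau^{-1}LC_e$ is $K(1)$--local, and $\tau^e$ kills the homotopy of the fibre of $LC_e\to\tau^{-1}LC_e$ in the bidegrees with $s\leq d/q$.

The Adams $E_2$--term of $BP\wedge V(1)$ is $\F_p[v_2,v_3,\ldots]$. Thus $\pi_{d,s}(\nu BP\otimes V)=0$ for $s>d/|v_2|$, and therefore
$$\pi_{d,s}\left(\nu BP\otimes\Gamma C_e\right)=0\quad\text{for }s>d/|v_2|+e.$$
Let $I$ be the fibre of $\nu S\to\nu BP$. Then $\nu BP\otimes I^{\otimes i}$ is a sum of objects $\Sigma^{m,i}\nu BP$ with $m\geq0$. So, for $s>d/|v_2|+e+\sigma$, every class in $\pi_{d,s}\Gamma C_e$ lifts to $I^{\otimes\sigma}\otimes\Gamma C_e$.

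By the nilpotence theorem, the largest Adams--Novikov filtration of a nonzero element of $\pi_dS$ is $o(d)$; see \cite[appendix B]{BHS1}. Let $\sigma$ be this number plus two (or two, if $\pi_dS=0$), and put
$$e=\lceil2\sigma+\log_p(d+\sigma)\rceil,\qquad\gamma(d)=\lfloor d/|v_2|\rfloor+2e+\sigma+1.$$
We may assume that $d$ is so large that $\gamma(d)\leq d/q$. The element $x$ gives a class in $\pi_{d,\gamma(d)}C_e$ which dies in $\tau^{-1}LC_e$. Its product with $\tau^e$ dies in $LC_e$, so it lifts to $\Gamma C_e$, and then to $I^{\otimes\sigma}\otimes\Gamma C_e$. Invert $\tau$, and write $S_{\sigma}$ for the cofibre of the $\sigma$--th stage of the canonical $BP$--resolution of $S$. We find that $x$ dies in $S_{\sigma}/p^e$, i.e.\ that its image in $\pi_dS_{\sigma}$ is divisible by $p^e$.

The image of $\pi_dS_{\sigma}\to\pi_dS_{\sigma-1}$ is filtered by subquotients of the groups $H^{s,d+s}(BP_*)$ with $s\leq\sigma-2$. These are killed by $p^{\ord(d+s)+1}$, since the automorphism $[k]$ of the formal group, for $k$ prime to $p$, acts both trivially and by $k^{(d+s)/2}$; cf.\ \cite[section 2]{Big}. The sum of these exponents is at most $e$. So $x$ dies in $S_{\sigma-1}$. It thus has Adams--Novikov filtration at least $\sigma-1$, and is zero.
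\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{asymptotics}, part (i):}]\ \\
The inequality `$\leq$' follows from Theorem \ref{elements}. For the other one, let $d=\kappa_p(n)$; then $n-1\leq d=O(n)$ by part (ii). Choose an element of the kernel outside the image of $J$. The image of $J$ lies in the kernel and maps isomorphically onto $\pi_dL_{K(1)}S$. So we may assume that our element is $K(1)$--locally trivial. Lemmas \ref{stolz} and \ref{line} now give
$$\frac nq-O(\log n)\leq\frac d{(p+1)q}+o(n),$$
which proves the claim.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{asymptotics}, part (iii):}]\ \\
First let $c>1/(p+1)$; we may assume $c<1/2$. Put $n=\lfloor cd\rfloor+1$. An oriented $(n-1)$--connected manifold has a unique $BO\langle n\rangle$--structure. So a framed homotopy sphere $\Sigma$ is zero in $\pi_dMO\langle n\rangle$ if it bounds such a manifold. The same is true if $M\#\Sigma\cong M$ for such a manifold $M$, since then $[M]+[\Sigma]=[M]$. By part (i), $d<\kappa_p(n)$ for large $d$. Thus the $p$--primary component of $\Sigma$ lies in the image of $J$.

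For the converse, let $n=qp^b$ and $d=(p+1)n-3$, so that $\lfloor d/(p+1)\rfloor=n-1$. Let $x$ be the element of Theorem \ref{elements} for $r=p^b$. Since $d$ is odd, its class in the cokernel of $J$ is that of a homotopy sphere $\Sigma$ \cite{KM}. This sphere bounds a $BO\langle n\rangle$--manifold, which surgery below the middle dimension makes $(n-1)$--connected.

It remains to produce an inertia group. By Lemma \ref{cells}, the class $z$ comes from the $(n+2p^b-3)$--skeleton of $O\langle n-1\rangle$. Let $Z$ be the suspension of this skeleton. Then $x$ dies in the Thom spectrum of $Z\to BO\langle n\rangle$, and
$$\dim Z\leq2n-2\leq\lfloor d/2\rfloor.$$
By surgery below the middle dimension \cite{Kreck}, there is a closed $d$--manifold $M$ whose normal structure $M\to BO\langle n\rangle$ is $\lfloor d/2\rfloor$--connected. This manifold is $(n-1)$--connected, and $Z\to BO\langle n\rangle$ lifts to $M$. Hence $x$ dies in the Thom spectrum of the normal bundle of $M$.

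By Atiyah duality, this says that the composite of the collapse map $M\to S^d$ with $x$ is stably null. So the homotopy equivalence $M\#\Sigma\to M$ has trivial normal invariant in $[M,G/O]$. The simply connected surgery sequence \cite{Browder} gives $M\#\Sigma\cong M\#\Sigma'$ for some $\Sigma'$ that bounds a parallelizable manifold. Thus $\Sigma\#(-\Sigma')$ lies in $I(M)$, and its class in the cokernel of $J$ is that of $x$. As $b$ is arbitrary, both statements fail for every $c\leq1/(p+1)$.
\end{proof}

\begin{thebibliography}{MRW77}

\bibitem[BHS19]{BHS1}
Robert Burklund, Jeremy Hahn, and Andrew Senger, \emph{On the boundaries of highly connected, almost closed manifolds}, arXiv:1910.14116.

\bibitem[BHS20]{BHS2}
Robert Burklund, Jeremy Hahn, and Andrew Senger, \emph{Inertia groups in the metastable range}, arXiv:2010.09869.

\bibitem[Bro72]{Browder}
William Browder, \emph{Surgery on simply-connected manifolds}, Springer, 1972.

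\bibitem[Bur]{Bur}
Robert Burklund, \emph{Synthetic cookware}, manuscript, as cited in \cite{BHS2}.

\bibitem[Bur22]{Big}
Robert Burklund, \emph{How big are the stable homotopy groups of spheres?}, with an appendix joint with Andrew Senger, arXiv:2203.00670.

\bibitem[CLM76]{CLM}
Frederick~R. Cohen, Thomas~J. Lada, and J.~Peter May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.

\bibitem[Coh81]{Cohen}
Ralph~L. Cohen, \emph{Odd primary infinite families in stable homotopy theory}, Mem. Amer. Math. Soc. \textbf{30} (1981), no.~242.

\bibitem[HN07]{HN}
Jens Hornbostel and Niko Naumann, \emph{Beta-elements and divided congruences}, Amer. J. Math. \textbf{129} (2007), 1377--1402.

\bibitem[KM63]{KM}
Michel~A. Kervaire and John~W. Milnor, \emph{Groups of homotopy spheres: I}, Ann. of Math. (2) \textbf{77} (1963), 504--537.

\bibitem[Kre99]{Kreck}
Matthias Kreck, \emph{Surgery and duality}, Ann. of Math. (2) \textbf{149} (1999), 707--754.

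\bibitem[Lau99]{Laures}
Gerd Laures, \emph{The topological $q$-expansion principle}, Topology \textbf{38} (1999), 387--425.

\bibitem[Mah77]{Mah}
Mark Mahowald, \emph{A new infinite family in ${}_2\pi_*^s$}, Topology \textbf{16} (1977), 249--256.

\bibitem[Mil81]{Miller}
Haynes~R. Miller, \emph{On relations between Adams spectral sequences, with an application to the stable homotopy of a Moore space}, J. Pure Appl. Algebra \textbf{20} (1981), 287--312.

\bibitem[MRW77]{MRW}
Haynes~R. Miller, Douglas~C. Ravenel, and W.~Stephen Wilson, \emph{Periodic phenomena in the Adams-Novikov spectral sequence}, Ann. of Math. (2) \textbf{106} (1977), 469--516.

\bibitem[Rav78]{Rav78}
Douglas~C. Ravenel, \emph{The non-existence of odd primary Arf invariant elements in stable homotopy}, Math. Proc. Cambridge Philos. Soc. \textbf{83} (1978), 429--443.

\bibitem[Rav93]{Rav93}
Douglas~C. Ravenel, \emph{The homology and Morava $K$-theory of $\Omega^2SU(n)$}, Forum Math. \textbf{5} (1993), 1--21.

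\bibitem[Rav04]{Green}
Douglas~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, 2nd ed., AMS Chelsea, 2004.

\bibitem[Sin68]{Singer}
William~M. Singer, \emph{Connective fiberings over $BU$ and $U$}, Topology \textbf{7} (1968), 271--303.

\bibitem[Sna74]{Snaith}
Victor~P. Snaith, \emph{A stable decomposition of $\Omega^nS^nX$}, J. London Math. Soc. (2) \textbf{7} (1974), 577--583.

\bibitem[Sto85]{Stolz}
Stephan Stolz, \emph{Hochzusammenh\"angende Mannigfaltigkeiten und ihre R\"ander}, Lecture Notes in Math. 1116, Springer, 1985.

\bibitem[vB09]{vB}
Hanno von Bodecker, \emph{The beta family at the prime two and modular forms of level three}, arXiv preprint, December 2009.

\end{thebibliography}
\end{document}
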